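\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the three asymptotic regimes for a Duffing-like evolution equation with non-commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi, Gobbino and Haraux proved that, under an asymptotically small force, every solution of an abstract damped beam equation of Duffing type settles near one of three equilibria, and that solutions settling near the same equilibrium approach each other.

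We give a short proof of their theorem, with the same assumptions and conclusions. One explicit Lyapunov function handles the stable and unstable equilibria together. No spectral analysis of the linearized operator and no preliminary bound on solutions are needed.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35B40, 35L90, 37L45.
\end{abstract}

\section{Introduction}

The transverse motion of a damped beam, buckled by an axial load and driven by an external force, is modelled by
\[
u_{tt}+\delta u_{t}+k_{1}u_{xxxx}+k_{2}u_{xx}-k_{3}\left(\int_{0}^{1}u_{x}^{2}\,dx\right)u_{xx}=f(t,x),
\]
with positive coefficients (see~\cite{HM}). After rescaling, this becomes an evolution equation
\begin{equation}
u''+u'+B^{2}u-\lambda Au+|A^{1/2}u|^{2}Au=f(t)
\label{eqn:main}
\end{equation}
in a Hilbert space. Hinged ends give $B=A$, while clamped ends give two operators that do not commute. We are concerned with loads $\lambda$ between the first two buckling values, for which the unforced equation has one unstable and two stable equilibria.

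\step{Previous results}

For the scalar double well Duffing equation with a small force, Haraux~\cite{H} showed that there are only three asymptotic regimes when the damping is large enough. Ghisi, Gobbino and Haraux removed the restriction on the damping and treated (\ref{eqn:main}), first with $B=A$ in~\cite{GGH1}, and then without commutativity in~\cite{GGH2}.

The proof in~\cite{GGH2}, the only one known to us in that generality, starts with a spectral analysis of $B^{2}-\lambda A$. It then establishes an ultimate bound, an estimate in the unstable regime, and an estimate in the stable regime. These steps use three different modified energies and two decompositions of the space. A fourth step compares nearby solutions.

\step{The present approach}

We add to the energy a single term $\gamma\langle u',x\rangle$, where the multiplier $x$ is obtained from $u$ by applying a rational function to its first coordinate. The result is a function $F$ that satisfies
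\[
F'\leq|f|^{2}-N/K
\]
in the whole phase space, where $K$ is a constant and $N$ controls the squared distance from the set of equilibria. The function $F+\theta N$, with $\theta>0$ small, satisfies an inequality of the same kind. Both functions can cross a level upwards only if that level is close to a critical value of the energy. Hence both have small oscillation at infinity, and so does their difference $\theta N$. This replaces the spectral analysis and the three steps that follow it. A linear multiplier of the same form takes care of nearby solutions.

\step{Origin of the ideas}

From~\cite{GGH2} we take the decomposition of section~\ref{sec:algebra}, which is used there in the stable regime, and the idea of reversing the sign of a multiplier in an unstable direction. The final topological arguments (trapping in a well, solving backwards in time, connectedness) follow~\cite{GGH1,GGH2}.

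Deforming the energy by a cross term that vanishes at all equilibria, and combining this with a \L ojasiewicz inequality, is the method of Haraux and Jendoubi~\cite{HJ} (see also~\cite{BBJ}). In finite dimension, dissipation inequalities like the one above are the basis of the theory of input-to-state stability with several invariant sets, due to Angeli and Efimov~\cite{AE}. We invoke no result from these papers. The contribution of this note is the explicit global multiplier, together with the comparison between $F$ and $F+\theta N$.

\step{Structure of the paper}

Section~\ref{sec:statements} gives the setting and the theorem, and section~\ref{sec:aux} states three auxiliary results. After the algebraic identities of section~\ref{sec:algebra}, these results are proved in section~\ref{sec:proof-aux}. The theorem is deduced from them in section~\ref{sec:proof-main}.

\section{Statements}\label{sec:statements}

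\step{Standard assumptions}

We keep the hypotheses of~\cite{GGH2}. The space $H$ is a real Hilbert space, $0<\lambda_{1}<\lambda<\lambda_{2}$, and $f:[0,+\infty)\to H$ is bounded and continuous. The operators $A\geq 0$ and $B$ are self-adjoint, with dense domains $D(B)\subseteq D(A)$, and satisfy the following gap condition.
\begin{itemize}
\item For some $\mu_{1},\mu_{2}>0$ one has $|Bu|^{2}\geq\mu_{1}|Au|^{2}$ on $D(B)$, and $|A^{1/2}u|^{2}\geq\mu_{2}|u|^{2}$ on $D(A^{1/2})$.
\item Some $e_{1}\in D(B^{2})$ satisfies $|A^{1/2}e_{1}|=1$, $B^{2}e_{1}=\lambda_{1}Ae_{1}$, and
\begin{equation}
|Bw|^{2}\geq\lambda_{2}|A^{1/2}w|^{2}
\qquad\mbox{for all $w\in D(B)$ with }\langle w,Ae_{1}\rangle=0.
\label{hp:gap}
\end{equation}
\end{itemize}

The letters $c$ and $C$ denote positive constants that do not depend on $f$ or on the solutions. The first assumption gives $|u|+|Au|\leq C|Bu|$, so we can use $|Bu|$ as the norm of $D(B)$. The phase space is $\HH:=D(B)\times H$, with norm $\|(u,v)\|:=|Bu|+|v|$. We set
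\[
\sigma_{0}:=\sqrt{\lambda-\lambda_{1}},
\qquad
\Sigma:=\{-\sigma_{0},0,\sigma_{0}\},
\qquad
h:=\sigma_{0}^{4}/4,
\]
and we write $Z_{\sigma}:=(\sigma e_{1},0)$ and $\ZZ:=\{Z_{\sigma}:\sigma\in\Sigma\}$.

\step{Well-posedness}

The material in this paragraph is standard. Equation (\ref{eqn:main}) reads
\[
u''+u'+B^{2}u+P(u)=f,
\qquad\mbox{where}\qquad
P(u):=(\langle Au,u\rangle-\lambda)Au.
\]
As a continuous polynomial map from $D(B)$ to $H$, the map $P$ is of class $C^{1}$ and Lipschitz on bounded sets. A solution is an element $u$ of
\[
\XX:=C^{0}([0,+\infty),D(B))\cap C^{1}([0,+\infty),H)
\]
that satisfies the equation when tested against $D(B)$. We write $U(t):=(u(t),u'(t))$.

If $x,y\in\XX$ and $y''+B^{2}y=k$, with $k$ continuous in $H$, then
\begin{equation}
\left(|y'|^{2}+|By|^{2}\right)'=2\langle k,y'\rangle,
\qquad
\langle y',x\rangle'=\langle y',x'\rangle+\langle k,x\rangle-\langle By,Bx\rangle.
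\label{eqn:rules}
\end{equation}
To see this, project $y$ on the spectral subspace of $B$ corresponding to $[-n,n]$, integrate in time, and let $n\to+\infty$. Difference quotients also give $\langle Ay,y\rangle'=2\langle Ay,y'\rangle$. Therefore the energy
\[
E(u,v):=\frac{1}{2}|v|^{2}+\frac{1}{2}|Bu|^{2}-\frac{\lambda}{2}|A^{1/2}u|^{2}+\frac{1}{4}|A^{1/2}u|^{4}+h
\]
satisfies $E'=-|u'|^{2}+\langle f,u'\rangle$ along solutions.

\begin{prop}[Well-posedness]\label{prop:wp}
Each $U(0)\in\HH$ determines a unique solution. For every $t\geq 0$, the map $\Phi_{t}:U(0)\mapsto U(t)$ is continuous from $\HH$ onto $\HH$.
\end{prop}

\begin{proof}
The operator $(u,v)\mapsto(v,-B^{2}u)$ generates a strongly continuous group on $\HH$, and the remaining terms are continuous in time and Lipschitz on bounded subsets of $\HH$. By the contraction principle (see~\cite[Section~6.1]{Pazy}), data given at any time yield a unique solution, forwards and backwards, for as long as its norm stays bounded. Since $2E\geq|u'|^{2}+|Bu|^{2}-\lambda^{2}/2$, we have $|E'|\leq 3E+\lambda^{2}+|f|^{2}$. Gronwall's lemma then bounds solutions on bounded intervals, in both directions and uniformly for bounded data. This gives global existence and surjectivity. A second use of Gronwall's lemma gives continuity.
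\end{proof}

\step{Main result}

The following statement is Theorem~2.5 of~\cite{GGH2}.

\begin{thm}[Three asymptotic regimes]\label{thm:main}
Under the standard assumptions there are $\ep_{0}>0$ and $M_{0}>0$, independent of $f$ and of the solutions, such that the following hold if $\limsup_{t\to+\infty}|f(t)|\leq\ep_{0}$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Alternative)} Each solution of (\ref{eqn:main}) satisfies, for some $\sigma\in\Sigma$,
\begin{equation}
\limsup_{t\to+\infty}\left(|u'(t)|+|B(u(t)-\sigma e_{1})|\right)\leq M_{0}\limsup_{t\to+\infty}|f(t)|.
\label{th:type}
\end{equation}
In this case we say that the solution is of type $\sigma$.

\item \emph{(Asymptotic convergence)} Two solutions $u$ and $v$ of the same type satisfy
\begin{equation}
\lim_{t\to+\infty}\left(|u'(t)-v'(t)|+|B(u(t)-v(t))|\right)=0.
\label{th:conv}
\end{equation}

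\item \emph{(Stable regimes)} For $\sigma=\sigma_{0}$ and for $\sigma=-\sigma_{0}$, the initial data of solutions of type $\sigma$ form a nonempty open subset of $\HH$.

\item \emph{(Unstable regime)} The initial data of solutions of type $0$ form a nonempty closed subset of $\HH$.
\end{enumerate}
\end{thm}

\section{Auxiliary results}\label{sec:aux}

The standard assumptions are in force from now on. None of the three results below requires $f$ to be small. The first one provides the Lyapunov function.

\begin{prop}[A global Lyapunov function]\label{prop:lyap}
There are continuous functions $F,N:\HH\to[0,+\infty)$ and a constant $K\geq 1$, all independent of $f$, with these properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\dist(U,\ZZ)^{2}\leq KN(U)$ and $\dist(F(U),\{0,h\})\leq KN(U)$ for every $U\in\HH$.
\item $F(Z_{\pm\sigma_{0}})=0$, and $F(u,v)\geq h$ whenever $\langle u,Ae_{1}\rangle=0$.
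\item Along every solution, $F$ and $N$ are of class $C^{1}$ and satisfy
\[
F'\leq|f|^{2}-N/K,
\qquad\qquad
N'\leq|f|^{2}+KN.
\]
\end{enumerate}
\end{prop}

The second one turns these inequalities into an ultimate bound for $N$.

\begin{lemma}[Small oscillation at infinity]\label{lemma:osc}
Let $K\geq 1$ and $\ep>0$, and let $F,N:[T,+\infty)\to[0,+\infty)$ be functions of class $C^{1}$ such that
\[
F'\leq\ep^{2}-N/K,
\qquad
N'\leq\ep^{2}+KN,
\qquad
\dist(F,\{0,h\})\leq KN.
\]
Then $\limsup_{t\to+\infty}N(t)\leq 129K^{4}\ep^{2}$.
\end{lemma}

The third one concerns two solutions with the same forcing term.

\begin{prop}[Solutions near the same equilibrium]\label{prop:close}
There is $r_{0}>0$, independent of $f$, such that (\ref{th:conv}) holds for any two solutions that eventually stay within distance $r_{0}$ of the same point of $\ZZ$.
\end{prop}

\section{Some linear algebra}\label{sec:algebra}

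We write each $u\in D(B)$ as $u=\alpha e_{1}+w$ with $\alpha:=\langle u,Ae_{1}\rangle$, and we set
\[
q:=|A^{1/2}w|^{2},
\qquad\qquad
b:=|Bw|^{2}-\lambda q.
\]
Then $\langle w,Ae_{1}\rangle=0$ and $\langle Bw,Be_{1}\rangle=\lambda_{1}\langle w,Ae_{1}\rangle=0$. Hence $|Bu|^{2}=\lambda_{1}\alpha^{2}+|Bw|^{2}$, and (\ref{hp:gap}) gives
\begin{equation}
b\geq(1-\lambda/\lambda_{2})\,|Bw|^{2}.
\label{est:b}
\end{equation}
Our multipliers have the form $x=\beta e_{1}+w$, with the same $w$ and with $\beta\in\re$. For such vectors
\begin{equation}
\langle Au,x\rangle=q+\alpha\beta,
\qquad\qquad
\langle Bu,Bx\rangle-\lambda\langle Au,x\rangle=b-\sigma_{0}^{2}\alpha\beta.
\label{eqn:forms}
\end{equation}
In terms of the double well $V(s):=\frac{1}{4}(s^{2}-\sigma_{0}^{2})^{2}$, it follows that
\begin{align}
E(u,v)&=\tfrac{1}{2}|v|^{2}+\tfrac{1}{2}b+\tfrac{1}{4}q^{2}+\tfrac{1}{2}\alpha^{2}q+V(\alpha),
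\label{eqn:E}\\[0.5ex]
\langle Bu,Bx\rangle+\langle P(u),x\rangle&=b+q^{2}+(\alpha^{2}+\alpha\beta)q+\beta V'(\alpha).
\label{eqn:grad}
\end{align}
Finally, if $u\in\XX$, then $\alpha$ is of class $C^{1}$ and $|\alpha'|\leq|Ae_{1}|\cdot|u'|$.

\section{Proof of the auxiliary results}\label{sec:proof-aux}

\subsection{A multiplier estimate}

Both propositions rely on the usual computation for a perturbed energy, which we carry out once.

\begin{lemma}\label{lemma:mult}
Let $x,y\in\XX$ and $y''+y'+B^{2}y+p=g$, with $p$ and $g$ continuous in $H$. Let $E$ and $N$ be real functions of time with $E'=-|y'|^{2}+\langle g,y'\rangle$. Suppose that, for some $\kappa\geq 1$,
\begin{equation}
|y'|^{2}+|x|^{2}\leq\kappa N,
\qquad
|x'|\leq\kappa|y'|,
\qquad
N\leq|y'|^{2}+\langle By,Bx\rangle+\langle p,x\rangle.
\label{hp:mult}
\end{equation}
Then $F:=E+\frac{1}{6\kappa}\langle y',x\rangle$ satisfies $|F-E|\leq N$ and $F'\leq|g|^{2}-\frac{1}{12\kappa}N$.
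\end{lemma}

\begin{proof}
The bound on $|F-E|$ follows from the first inequality in (\ref{hp:mult}). By (\ref{eqn:rules}) and (\ref{hp:mult}),
\begin{align*}
\langle y',x\rangle'&=\langle y',x'\rangle+\langle g-y',x\rangle-\langle By,Bx\rangle-\langle p,x\rangle\\
&\leq\kappa|y'|^{2}+\frac{\kappa}{2}|g-y'|^{2}+\frac{1}{2\kappa}|x|^{2}+|y'|^{2}-N\\
&\leq 3\kappa|y'|^{2}+\kappa|g|^{2}-\frac{1}{2}N.
\end{align*}
Divide by $6\kappa$ and add $E'\leq\frac{1}{2}|g|^{2}-\frac{1}{2}|y'|^{2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lyap}}

\step{Two rational functions}

We set $d(s):=\dist(s,\Sigma)$ and
\[
\varphi(s):=\frac{s(s^{2}-\sigma_{0}^{2})}{4(s^{2}+\sigma_{0}^{2})},
\qquad\qquad
\psi(s):=\frac{\sigma_{0}^{2}\,V(s)}{s^{2}+\sigma_{0}^{2}}.
\]
Then $|\varphi(s)|\leq|s|/4$, and
\begin{equation}
V(s)-\psi(s)=\varphi(s)V'(s)=\frac{s^{2}(s^{2}-\sigma_{0}^{2})^{2}}{4(s^{2}+\sigma_{0}^{2})}
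\geq\frac{s^{2}(|s|-\sigma_{0})^{2}}{4}\geq\frac{\sigma_{0}^{2}}{16}\,d(s)^{2}.
\label{est:V}
\end{equation}
The last step holds because the smaller of $|s|$ and $\bigl||s|-\sigma_{0}\bigr|$ is $d(s)$, and the larger is at least $\sigma_{0}/2$.

The functions $\varphi$ and $\psi$ are rational, have no real poles, and grow like $s$ and $s^{2}$ respectively. Thus $\varphi'$ and $\psi''$ are bounded. Moreover $\varphi$ and $\psi'$ vanish on $\Sigma$, while $\psi(0)=h$ and $\psi(\pm\sigma_{0})=0$. Taylor's formula at the nearest point of $\Sigma$ gives, for all $s\in\re$,
\begin{equation}
|\varphi(s)|+|\psi'(s)|\leq Cd(s),
\qquad\qquad
\dist(\psi(s),\{0,h\})\leq Cd(s)^{2}.
\label{est:taylor}
\end{equation}

\step{Definition of $N$ and $F$}

For $U=(u,v)\in\HH$, with $u=\alpha e_{1}+w$, we define
\[
N(U):=E(U)-\psi(\alpha),
\qquad\qquad
x:=\varphi(\alpha)e_{1}+w.
\]
By (\ref{eqn:E}) and (\ref{est:V}),
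\begin{equation}
N=\tfrac{1}{2}|v|^{2}+\tfrac{1}{2}b+\tfrac{1}{4}q^{2}+\tfrac{1}{2}\alpha^{2}q+\varphi(\alpha)V'(\alpha),
\label{eqn:N}
\end{equation}
and so (\ref{est:b}) and (\ref{est:V}) imply
\begin{equation}
|v|^{2}+|Bw|^{2}+d(\alpha)^{2}\leq CN.
\label{est:N}
\end{equation}

Along a solution, we check the three conditions (\ref{hp:mult}) with $y=u$, $p=P(u)$ and $g=f$. The first follows from (\ref{est:N}) and (\ref{est:taylor}). The second holds because $x'=u'+(\varphi'(\alpha)-1)\alpha'e_{1}$ and $\varphi'$ is bounded. For the third, we take $\beta=\varphi(\alpha)$ in (\ref{eqn:grad}). Then $\alpha^{2}+\alpha\beta\geq\frac{3}{4}\alpha^{2}$, and we compare with (\ref{eqn:N}) term by term.

Therefore Lemma~\ref{lemma:mult} applies, with $\kappa$ independent of $f$ and of the solution. The continuous function $F(U):=E(U)+\frac{1}{6\kappa}\langle v,x\rangle$ thus satisfies
\begin{equation}
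\psi(\alpha)\leq F\leq\psi(\alpha)+2N,
\qquad\qquad
F'\leq|f|^{2}-\frac{N}{12\kappa}.
\label{est:F}
\end{equation}
The first two inequalities restate $|F-E|\leq N$. They hold on all of $\HH$, since every point is an initial datum. In particular $F\geq 0$.

\step{Conclusion}

We have $\dist(U,\ZZ)\leq|v|+|Bw|+\sqrt{\lambda_{1}}\,d(\alpha)$. Hence (a) follows, for $K$ large, from (\ref{est:N}), (\ref{est:F}) and (\ref{est:taylor}). Property (b) holds because $F=E=0$ at $Z_{\pm\sigma_{0}}$, and $F\geq\psi(0)=h$ when $\alpha=0$. The first inequality in (c) is contained in (\ref{est:F}). The second follows from (\ref{est:taylor}) and (\ref{est:N}):
\[
N'=-|u'|^{2}+\langle f,u'\rangle-\psi'(\alpha)\alpha'\leq|f|^{2}+Cd(\alpha)|u'|\leq|f|^{2}+CN.
\tag*{$\Box$}
\]

\subsection{Proof of Lemma~\ref{lemma:osc}}

Set $\theta:=1/(2K^{2})$, and let $Y$ be either $F$ or $F+\theta N$. In both cases
\[
Y'\leq 2\ep^{2}-\frac{N}{2K},
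\qquad\qquad
\dist(Y,\{0,h\})\leq 2KN.
\]
Hence $Y'<0$ whenever $Y$ lies outside the set
\[
I:=\{\ell\in\re:\dist(\ell,\{0,h\})\leq 8K^{2}\ep^{2}\}.
\]
So $Y$ never reaches a level $\ell\notin I$ from below, since at the first time it did so we would have $Y'\geq 0$. Taking $\ell$ large shows that $Y$ is bounded. Every level strictly between $\liminf Y$ and $\limsup Y$ is reached from below, and therefore belongs to $I$. Since $I$ has measure at most $32K^{2}\ep^{2}$, we obtain
\[
\limsup_{t\to+\infty}Y-\liminf_{t\to+\infty}Y\leq 32K^{2}\ep^{2}.
\]

As $\theta N$ is the difference of the two choices of $Y$, it follows that
\[
\limsup_{t\to+\infty}N-\liminf_{t\to+\infty}N\leq 64K^{2}\ep^{2}/\theta=128K^{4}\ep^{2}.
\]
Finally $\liminf N\leq K\ep^{2}$, for otherwise the inequality $F'\leq\ep^{2}-N/K$ would force $F\to-\infty$.\qed

\subsection{Proof of Proposition~\ref{prop:close}}

Let $u$ and $v$ be two solutions that eventually stay within distance $r_{0}$ of $Z_{\sigma}$. The differential of $P$ at $\sigma e_{1}$ is the symmetric operator
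\[
Qy:=(\sigma^{2}-\lambda)Ay+2\sigma^{2}\langle y,Ae_{1}\rangle Ae_{1},
\]
and the difference $y:=u-v$ solves
\[
y''+y'+B^{2}y+Qy=g,
\qquad\qquad
g:=Qy-(P(u)-P(v)).
\]

We decompose $y=\alpha e_{1}+w$ as in section~\ref{sec:algebra}, and we take
\[
x:=m\alpha e_{1}+w,
\qquad\mbox{where}\qquad
m:=V''(\sigma)=3\sigma^{2}-\sigma_{0}^{2}\neq 0.
\]
By (\ref{eqn:forms}) and (\ref{est:b}), there is $c\in(0,1]$ such that
\[
\langle By,Bx\rangle+\langle Qy,x\rangle=b+\sigma^{2}q+m^{2}\alpha^{2}\geq c|By|^{2}.
\]
Also $|x|\leq C|By|$ and $|x'|\leq C|y'|$. Hence Lemma~\ref{lemma:mult} applies with $p=Qy$ and
\[
\widehat{E}:=\tfrac{1}{2}\left(|y'|^{2}+|By|^{2}+\langle Qy,y\rangle\right),
\qquad\qquad
\widehat{N}:=c\left(|y'|^{2}+|By|^{2}\right).
\]
It provides a function $\widehat{F}$ with $\widehat{F}'\leq|g|^{2}-\widehat{N}/(12\kappa)$, where $c$ and $\kappa$ do not depend on $r_{0}$. This function is bounded, because $u$ and $v$ are bounded in the phase space.

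Since $P$ is of class $C^{1}$, the mean value inequality lets us fix $r_{0}$, for the three values of $\sigma$ at once, so that $|g|^{2}\leq c|By|^{2}/(24\kappa)$ for large $t$. Then $\widehat{F}'\leq-\widehat{N}/(24\kappa)$ for large $t$, and so $\widehat{N}$ is integrable on $[0,+\infty)$. By (\ref{eqn:rules}), for large $t$ we also have
\[
\widehat{N}'=2c\langle g-y'-Qy,y'\rangle\leq C\widehat{N}.
\]
Therefore $\widehat{N}(t)\leq e^{C}\int_{t-1}^{t}\widehat{N}(s)\,ds\to 0$, which is (\ref{th:conv}).\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\step{Choice of parameters}

Let $F$, $N$ and $K$ be given by Proposition~\ref{prop:lyap}, and let $r_{0}$ be given by Proposition~\ref{prop:close}. We consider the two disjoint open sets
\[
\Omega_{\pm}:=\{(u,v)\in\HH:F(u,v)<h/2,\ \pm\langle u,Ae_{1}\rangle>0\}.
\]
By (b) and continuity, there is $\rho\in(0,r_{0}]$ such that the open balls $\BB_{\sigma}$ with center $Z_{\sigma}$ and radius $\rho$ satisfy
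\begin{equation}
\BB_{\pm\sigma_{0}}\subseteq\Omega_{\pm},
\qquad\qquad
F>h/2\ \mbox{ on }\BB_{0}.
\label{eqn:balls}
\end{equation}
In particular the three balls are disjoint. We set $M_{0}:=12K^{5/2}$, and we fix $\ep_{0}>0$ with
\[
M_{0}\ep_{0}<\rho,
\qquad\qquad
2K^{2}\ep_{0}^{2}<h.
\]

\step{Alternative}

By (a) and (c), Lemma~\ref{lemma:osc} applies to any solution, on a suitable half-line, with any $\ep>\limsup|f|$. Using (a) again, and letting $\ep$ decrease to $\limsup|f|$, we get
\begin{equation}
\limsup_{t\to+\infty}\,\dist(U(t),\ZZ)\leq M_{0}\limsup_{t\to+\infty}|f(t)|.
\label{est:global}
\end{equation}
The right-hand side is less than $\rho$. Hence $U(t)$ eventually stays in the union of the three disjoint open balls and, by continuity, in just one of them, say $\BB_{\sigma}$. In that ball the nearest point of $\ZZ$ is $Z_{\sigma}$, so (\ref{est:global}) is (\ref{th:type}).

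This proves statement~(1). It also shows that a solution is of type $\sigma$ if and only if it eventually stays in $\BB_{\sigma}$. In particular the type is unique.

\step{Asymptotic convergence}

Since $\rho\leq r_{0}$, statement~(2) follows from Proposition~\ref{prop:close}.

\step{Stable regimes}

Choose $T$ such that $|f(t)|^{2}<h/(2K^{2})$ for all $t\geq T$. We claim that a solution lying in $\Omega_{\pm}$ at some time $t\geq T$ remains there. Indeed, whenever $F=h/2$ at such a time, (a) gives $N\geq h/(2K)$, and then (c) gives $F'<0$. Thus $F$ stays below $h/2$, and by (b) the product $\langle u,Ae_{1}\rangle$ cannot vanish.

By (\ref{eqn:balls}), the only one of the three balls that meets $\Omega_{\pm}$ is $\BB_{\pm\sigma_{0}}$, so such a solution is of type $\pm\sigma_{0}$. Conversely, a solution of type $\pm\sigma_{0}$ eventually lies in $\BB_{\pm\sigma_{0}}\subseteq\Omega_{\pm}$. The set of initial data of solutions of type $\pm\sigma_{0}$ is therefore
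\[
\bigcup_{t\geq T}\Phi_{t}^{-1}(\Omega_{\pm}),
\]
which is open and nonempty by Proposition~\ref{prop:wp}. This proves statement~(3).

\step{Unstable regime}

The initial data of solutions of type $0$ form the complement of the union of two disjoint nonempty open sets. This complement is closed, and it is nonempty because $\HH$ is connected. This proves statement~(4).\qed

\end{document}
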